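\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Miller}{\mathbb{M}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\meager}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\splt}{\operatorname{sp}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\inc}{\omega^{\uparrow\omega}}
\newcommand{\forces}{\Vdash}
\newcommand{\seq}[1]{\langle#1\rangle}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
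\newtheorem{question}[thm]{Question}

\title{Quantiles and universally null sets in the Miller model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Goto's theorem that the Miller model has a
nonmeager universally null set of size $\aleph_2=\mathfrak{c}$.
A measure is replaced by a sequence of finite sets of integers, the
quantiles of its coordinates.  The Laver property and one fusion for
a single Miller forcing then show that the generic reals of the
iteration form a universally null set.  We also observe that this set
is already nonmeager.  Neither preservation of universally null sets
nor preservation of nonmeager sets is needed.
\end{abstract}

\section{Introduction}

Call a subset of a Polish space \emph{universally null} when each
atomless finite Borel measure on the space vanishes on some Borel
superset of it.  We are concerned with universally null sets that are
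large both in cardinality and in the sense of Baire category.

By a theorem of Grzegorek \cite{Grz80}, there is always a universally
null set of size $\non(\nul)$.  Size continuum cannot always be
reached, as the Sacks model shows \cite{CP04}.  Brendle and Larson
\cite{BL17} obtained a nonmeager example of size $\cof(\meager)$ from
the assumption
\[
  \min\{\frakd,\non(\nul)\}=\cof(\meager).
\]
In the Miller model the left side is $\aleph_1$ and the right side is
$\aleph_2$, and they asked whether an example of size $\aleph_2$
exists there nonetheless.  Goto \cite[Corollary~2.7]{Got26} proved
that it does.  We reprove his theorem in a slightly stronger form.

\begin{thm*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:goto}]
In the Miller model, the set $X$ of generic reals of the iteration has
size $\aleph_2=\frakc$, and it is both universally null and nonmeager
in the space of strictly increasing functions from $\omega$ to
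$\omega$.  Hence $2^\omega$ and $\omega^\omega$ have subsets with
these three properties.
\end{thm*}

Goto's proof rests on the theorem that Miller iterations preserve all
universally null sets.  For this he splits a new measure relative to a
maximal family of mutually singular old measures.  He treats the
singular part by combining the absence of eventually different reals
with an approximation lemma of Zdomskyy \cite{Zdo18}, applied in the
space of probability measures.  It follows that $X$ is universally
null.  Nonmeagerness comes from a second set, supplied by the
Brendle--Larson theorem in the ground model and kept nonmeager by a
further preservation theorem.

We use none of these results.  All that we retain of a measure is, for
each $n$, a set $S(n)$ of at most $2^n$ integers such that the $n$th
coordinate falls into any given gap of $S(n)$ with probability at most
$2^{-n}$ (Lemma~\ref{lem:quantile}).  The forcing argument concerns
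only these finite sets.  Given an intermediate model, it selects one
gap of each $S(n)$ so that every sufficiently unbounded real of that
model lands in the selected gap infinitely often
(Lemma~\ref{lem:gap}).  A density argument shows that $X$ itself is
nonmeager (Lemma~\ref{lem:nonmeager}).

Several ideas are borrowed.  The choice of $X$, and the induction along
its initial segments using unboundedness and the Borel--Cantelli lemma,
come from \cite[Theorem~2.6]{Got26}.  Taking limits along the
successors of a node goes back to Laver \cite[Lemma~14]{Lav76}.
Zdomskyy \cite[Section~2]{Zdo18} uses such limits for Miller forcing,
with a density argument at the stem like the one below.  Disposing of
the tail of an iteration by the Laver property is familiar from
consistency proofs for the Borel conjecture
\cite[Section~8.3]{BJ95}.  That a comeager set contains all branches
of some Miller tree is classical \cite{Kec77}.

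Section~\ref{sec:proof} gives the proof, and
Section~\ref{sec:discussion} comments on its scope.

\section{Measure and category of the set of Miller reals}
\label{sec:proof}

Let $\inc$ be the Polish space of strictly increasing functions from
$\omega$ to $\omega$.  We write $x\le^*g$ if $x(n)\le g(n)$ for all but
finitely many $n$.  Intervals $(a,b]$ are intervals of integers, and
$k=\{0,\ldots,k-1\}$.

A \emph{Miller tree} is a nonempty tree of strictly increasing finite
sequences of natural numbers in which each node has either one or
infinitely many immediate successors, and each node extends to a node
of the second kind, called \emph{splitting}.  Miller forcing $\Miller$
\cite{Mil84} is the set of these trees under inclusion.
For $p\in\Miller$, we denote by $[p]$ its set of branches, by
$\splt(p)$ its set of splitting nodes, by $\suc_p(s)$ the set of
immediate successors of $s$, and by $p_t$ the subtree of nodes
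comparable with $t$.  The \emph{stem} of $p$ is its shortest splitting
node.

Let $V\models\mathsf{CH}$, let $\seq{\Miller_\alpha:\alpha\le\omega_2}$
be the countable support iteration of $\Miller$, and let $G$ be
$\Miller_{\omega_2}$-generic over $V$.  Put
$V_\alpha=V[G\cap\Miller_\alpha]$, so that $W=V_{\omega_2}$ is the
Miller model.  Let $m_\xi\in\inc$ be the generic real at coordinate
$\xi$, and put
\[
  X_\alpha=\{m_\xi:\xi<\alpha\},\qquad X=X_{\omega_2}.
\]

We assume only the following textbook properties of this model; see
\cite[Sections~1.5, 6.3 and~7.3]{BJ95} and \cite[Section~11.9]{Bla10}.

\begin{fact}\label{fact:standard}\leavevmode
\begin{enumerate}
\item[(1)] $V$ and $W$ have the same cofinalities, and
  $W\models\frakc=\aleph_2$.
\item[(2)] For $\xi<\omega_2$, we have $V_{\xi+1}=V_\xi[m_\xi]$, and
  $m_\xi\not\le^*g$ for all $g\in\omega^\omega\cap V_\xi$.
\item[(3)] If $\alpha\le\omega_2$ and $\cf(\alpha)>\omega$, then each
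  real of $V_\alpha$ lies in $V_\beta$ for some $\beta<\alpha$.
\item[(4)] $W$ has the \emph{Laver property} over every $V_\alpha$.
  That is, if $\seq{F_n:n\in\omega}\in V_\alpha$ is a sequence of
  finite sets and $f\in W\cap\prod_nF_n$, then some
  $\varphi\in V_\alpha$ satisfies $f(n)\in\varphi(n)\subseteq F_n$ and
  $|\varphi(n)|\le2^n$ for all $n$.
\end{enumerate}
\end{fact}

Item (4) is the Laver property of countable support iterations of
Miller forcing, applied to the tail of the iteration over $V_\alpha$.
We work in $W$ unless another model is specified.

\subsection{Lemmas}

A \emph{slalom} is a sequence $S=\seq{S(n):n\in\omega}$ of subsets of
$\omega$ with $|S(n)|\le2^n$.  For a slalom $S$ and
$g\in\omega^\omega$, let $N(S,g)$ be the set of all $x\in\inc$ such
that
\begin{equation}\label{eq:gap}
  g(n)<x(n)\quad\text{and}\quad S(n)\cap(g(n),x(n)]=\emptyset
\end{equation}
for infinitely many $n$.

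\begin{lem}\label{lem:quantile}
For each Borel probability measure $\mu$ on $\inc$, there is a slalom
$S$ such that $\mu(N(S,g))=0$ for all $g\in\omega^\omega$.
\end{lem}

\begin{proof}
Put $\Phi_n(k)=\mu(\{x:x(n)\le k\})$, and let $S(n)$ consist of the
quantiles
\[
  \min\{k:\Phi_n(k)\ge j2^{-n}\}\qquad(0<j<2^n).
\]
If $\Phi_n(b)-\Phi_n(a)>2^{-n}$, then some $j2^{-n}$ lies strictly
between $\Phi_n(a)$ and $\Phi_n(b)$, and the corresponding quantile
belongs to $(a,b]$.  Therefore
\[
  S(n)\cap(a,b]=\emptyset
  \quad\Longrightarrow\quad
  \mu(\{x:a<x(n)\le b\})\le2^{-n}.
\]
For fixed $n$, the set of $x$ satisfying \eqref{eq:gap} is an
increasing union of such sets with $a=g(n)$, so its measure is at most
$2^{-n}$.  Now apply the Borel--Cantelli lemma.
\end{proof}

\begin{lem}\label{lem:gap}
Let $S\in W$ be a slalom and let $\alpha\le\omega_2$.  There is
$g\in\omega^\omega\cap V_\alpha$ such that
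\[
  \{x\in\inc\cap V_\alpha:x\not\le^*g\}\subseteq N(S,g).
\]
\end{lem}

\begin{proof}
For $\alpha=\omega_2$, take $g(n)=\max(S(n)\cup\{0\})$.
So let $\alpha<\omega_2$, and write $m=m_\alpha$.

Apply the Laver property over $V_{\alpha+1}=V_\alpha[m]$ to
$f(n)=S(n)\cap m(n)$, with $F_n$ the family of subsets of $m(n)$ of
size at most $2^n$.  Putting $T(n)=\bigcup\varphi(n)$, we get
$T\in V_\alpha[m]$ such that
\[
  S(n)\cap m(n)\subseteq T(n),\qquad |T(n)|\le4^n
  \qquad(n\in\omega).
\]
Thus \eqref{eq:gap} is implied by
\begin{equation}\label{eq:goal}
  g(n)<x(n)<m(n)\quad\text{and}\quad T(n)\cap(g(n),x(n)]=\emptyset.
\end{equation}
From now on we work in $V_\alpha$ with a single Miller forcing.  Fix a
name $\dot T$ for $T$ that is forced to be a sequence of subsets of
$\omega$ with $|\dot T(n)|\le4^n$.  Given $p\in\Miller$, it is enough
to find $q\le p$ and $g$ such that, for each $x\not\le^*g$, the
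condition $q$ forces \eqref{eq:goal} for infinitely many $n$.

We build $q$ by repeating the following step.  Let $r\in\Miller$ have
stem $s$, and list $\suc_r(s)$ injectively as $\seq{t_i:i\in\omega}$.
For each $i$, choose $r^i\le r_{t_i}$ and sets $a_i(n)\subseteq i$ with
\[
  r^i\forces\dot T(n)\cap i=a_i(n)\qquad(n<i),
\]
and put $a_i(n)=\emptyset$ for $n\ge i$.  By compactness of
$\Pow(\omega)^\omega$, the sequences $a_i$ converge to some $T_s$ along
an infinite set $I\subseteq\omega$.  The bound $|a_i(n)|\le4^n$ passes
to the limit, so each $T_s(n)$ is finite.  Keep the trees $r^i$ for
$i\in I$.

Perform this step for $r=p$, then for each tree that was kept, and so
on for $\omega$ rounds.  The initial segments of the stems that occur
form a Miller tree $q\le p$, whose splitting nodes are exactly these
stems.  In the notation of the step, $\suc_q(s)=\{t_i:i\in I\}$ and
$q_{t_i}\le r^i$ for $i\in I$.  Hence, for all $s\in\splt(q)$ and
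$n,k\in\omega$,
\begin{equation}\label{eq:limit}
  q_t\forces\dot T(n)\cap k=T_s(n)\cap k
  \qquad\text{for all but finitely many }t\in\suc_q(s).
\end{equation}
Choose $g\in\omega^\omega$ eventually dominating each of the countably
many functions $n\mapsto\max(T_s(n)\cup\{0\})$, for $s\in\splt(q)$.

Now fix $x\not\le^*g$, a condition $r\le q$, and $l\in\omega$.  The
stem $s$ of $r$ belongs to $\splt(q)$, so there is
$n\ge\max\{l,|s|\}$ with
\[
  \max(T_s(n)\cup\{0\})\le g(n)<x(n).
\]
Since $\suc_r(s)$ is infinite, it has a member $t$ that satisfies both
$t(|s|)>x(n)$ and the forcing statement in \eqref{eq:limit} for
$k=x(n)+1$.  Then $r_t\le q_t$ forces
\[
  \dot m(n)\ge\dot m(|s|)>x(n),
  \qquad
  \dot T(n)\cap(g(n),x(n)]=T_s(n)\cap(g(n),x(n)]=\emptyset.
\]
So the conditions forcing \eqref{eq:goal} for some $n\ge l$ are dense
below $q$, as required.
\end{proof}

\begin{lem}\label{lem:nonmeager}
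The set $X$ is nonmeager in $\inc$.
\end{lem}

\begin{proof}
Let $D_k\subseteq\inc$ be dense and open for $k\in\omega$.  Recursively
choose strictly increasing finite sequences $s_\sigma$, for
$\sigma\in\omega^{<\omega}$, such that every $x\in\inc$ extending
$s_\sigma$ lies in $D_{|\sigma|}$, and the sequences
$s_{\sigma{}^\frown i}$, $i\in\omega$, extend pairwise distinct
immediate successors of $s_\sigma$.  Their initial segments form a
Miller tree $R$ with $[R]\subseteq\bigcap_kD_k$.

By Fact~\ref{fact:standard}(3), $R\in V_\beta$ for some
$\beta<\omega_2$.  Let $\dot R$ be an $\Miller_\beta$-name for $R$ that
is forced to be a Miller tree.  A condition in $\Miller_{\omega_2}$
has countable support, so it can be strengthened by placing $\dot R$ at
an unused coordinate $\xi\ge\beta$.  By genericity, $m_\xi\in[R]$ for
some $\xi$.  Thus $X$ meets $\bigcap_kD_k$.
\end{proof}

\subsection{Conclusion}

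\begin{thm}\label{thm:main}
In $W$, the set $X$ is a nonmeager universally null subset of $\inc$,
and $|X|=\aleph_2=\frakc$.
\end{thm}

\begin{proof}
The reals $m_\xi$ are distinct by Fact~\ref{fact:standard}(2), so
$|X|=\aleph_2=\frakc$.  Lemma~\ref{lem:nonmeager} shows that $X$ is
nonmeager.

Suppose that $X$ is not $\mu$-null for some atomless finite Borel
measure $\mu$ on $\inc$, which we normalize to total mass one.  Let
$\alpha\le\omega_2$ be least such that $X_\alpha$ is not $\mu$-null.
Since singletons and countable unions of null sets are null,
$\cf(\alpha)>\omega$.  Take $S$ from Lemma~\ref{lem:quantile}, and then
$g\in V_\alpha$ from Lemma~\ref{lem:gap}.  By
Fact~\ref{fact:standard}(3), $g\in V_\beta$ for some $\beta<\alpha$.
Whenever $\beta\le\xi<\alpha$, we have $m_\xi\in V_\alpha$ and
$m_\xi\not\le^*g$.  Hence
\[
  X_\alpha\subseteq X_\beta\cup N(S,g).
\]
Both sets on the right are $\mu$-null, a contradiction.
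\end{proof}

\begin{cor}[Goto]\label{cor:goto}
In the Miller model, each of $\omega^\omega$ and $2^\omega$ has a
nonmeager universally null subset of size $\aleph_2=\frakc$.
\end{cor}

\begin{proof}
The space $\inc$ is homeomorphic to $\omega^\omega$.  Sending $x$ to
the characteristic function of its range also maps $\inc$
homeomorphically onto a co-countable set $Z\subseteq2^\omega$.  Meager
subsets of $2^\omega$ have meager trace on the dense subspace $Z$, and
atomless finite Borel measures on $2^\omega$ restrict to such measures
on $Z$.  So the image of $X$ works in either space.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of universal nullity applies unchanged to any set
$\{x_\xi:\xi<\omega_2\}$ in which $x_\xi\in\inc\cap V_{\xi+1}$ is
unbounded over $V_\xi$.  Restricting attention to such sets is what
allows quantiles to replace measures.  We have not reproved Goto's
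preservation theorem for arbitrary universally null sets
\cite[Corollary~2.5]{Got26}, which is of independent interest.

Universal nullity would be immediate if every compact subset of $\inc$
met $X$ in a countable set.  However, Haberl, Szewczak, and Zdomskyy
\cite{HSZ23} showed that no set of size $\aleph_2$ in the Miller model
has this property.  This is why Lemma~\ref{lem:gap} has to allow the
gaps between quantiles, and not only the gap above the largest one.

That lemma uses the structure of the iteration.  We do not know whether
a large dominating number alone produces a large universally null set.

\begin{question}
Does $\frakd=\aleph_2$ imply that some universally null set has size
$\aleph_2$?
\end{question}

\begin{thebibliography}{HSZ23}

\bibitem[BJ95]{BJ95}
T.~Bartoszy\'nski and H.~Judah,
\emph{Set Theory: On the Structure of the Real Line},
A K Peters, Wellesley, MA, 1995.

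\bibitem[Bla10]{Bla10}
A.~Blass,
Combinatorial cardinal characteristics of the continuum,
in \emph{Handbook of Set Theory}, Springer, Dordrecht, 2010, 395--489.

\bibitem[BL17]{BL17}
J.~Brendle and P.~B.~Larson,
\emph{Nonmeager universally null sets},
unpublished note; cited here as reported in \cite{Got26}.

\bibitem[CP04]{CP04}
K.~Ciesielski and J.~Pawlikowski,
\emph{The Covering Property Axiom, CPA},
Cambridge University Press, 2004.

\bibitem[Got26]{Got26}
T.~Goto,
\emph{Forcing and cardinal invariants of universally null sets},
arXiv:2607.12936, 2026.

\bibitem[Grz80]{Grz80}
E.~Grzegorek,
Solution of a problem of Banach on $\sigma$-fields without continuous
measures,
\emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math.} 28 (1980), 7--10.

\bibitem[HSZ23]{HSZ23}
V.~Haberl, P.~Szewczak, and L.~Zdomskyy,
\emph{Concentrated sets and $\gamma$-sets in the Miller model},
arXiv:2310.03864, 2023.

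\bibitem[Kec77]{Kec77}
A.~S.~Kechris,
On a notion of smallness for subsets of the Baire space,
\emph{Trans. Amer. Math. Soc.} 229 (1977), 191--207.

\bibitem[Lav76]{Lav76}
R.~Laver,
On the consistency of Borel's conjecture,
\emph{Acta Math.} 137 (1976), 151--169.

\bibitem[Mil84]{Mil84}
A.~W.~Miller,
Rational perfect set forcing,
in \emph{Axiomatic Set Theory}, Contemp. Math. 31,
Amer. Math. Soc., 1984, 143--159.

\bibitem[Zdo18]{Zdo18}
L.~Zdomskyy,
Products of Menger spaces in the Miller model,
\emph{Adv. Math.} 335 (2018), 170--179; arXiv:1806.10385.

\end{thebibliography}
\end{document}
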